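\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{An exact degree sum condition for Hamilton cycles in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sufficiently large oriented graph $G$ on $n$ vertices with
$\delta(G)+\delta^+(G)+\delta^-(G)\ge \frac{3n-4}{2}$ has a Hamilton cycle, unless it consists of two regular tournaments, one dominating the other. For large $n$ this confirms a conjecture of H\"aggkvist from 1993 in a best possible form, and it contains the semi-degree theorem of Keevash, K\"uhn and Osthus. We also give an Ore-type version.
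\end{abstract}
\maketitle

\section{Introduction}

Many of the best known sufficient conditions for a Hamilton cycle are degree conditions. Their prototype is the theorem of Dirac~\cite{D}, by which minimum degree $n/2$ suffices in a graph on $n\ge3$ vertices. Ghouila-Houri~\cite{GH} proved that the same bound works in a digraph $G$ if it is imposed on the \emph{minimum semi-degree} $\delta^0(G)$, the smaller of the minimum outdegree $\delta^+(G)$ and the minimum indegree $\delta^-(G)$. (All paths and cycles in this paper are directed.)

For \emph{oriented graphs}, that is, digraphs without $2$-cycles, the problem goes back to Thomassen~\cite{T}. After earlier bounds in \cite{H,HT,KeKO}, among others, Keevash, K\"uhn and Osthus~\cite{KKO} showed that $\delta^0(G)\ge(3n-4)/8$ forces a Hamilton cycle when $n$ is large. This matches a construction of H\"aggkvist~\cite{H}. In the same paper of 1993, H\"aggkvist proposed a more flexible condition, in which three degrees may be traded against each other. Write $\delta(G)$ for the minimum number of neighbours of a vertex, and put
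\[\delta^*(G):=\delta(G)+\delta^+(G)+\delta^-(G).\]
He conjectured that every oriented graph with $\delta^*(G)>(3n-3)/2$ is Hamiltonian (see also~\cite{KO}). Kelly, K\"uhn and Osthus~\cite{KeKO} proved that $\delta^*(G)\ge(3/2+o(1))n$ suffices, and to our knowledge this has remained the best bound. The exact problem was left open in~\cite{KKO}. We solve it for large $n$, with the optimal constant. Let $\T$ be the class of tournaments which consist of two non-empty regular tournaments and all edges from the first to the second.

\begin{theo}\label{main}
There is an integer $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^*(G)\ge(3n-4)/2$ either has a Hamilton cycle or belongs to $\T$.
\end{theo}

The members of $\T$ have $\delta^*=(3n-4)/2$. So $\delta^*(G)\ge(3n-3)/2$ forces a Hamilton cycle, and this is best possible for every large $n$. Unlike the conjecture, Theorem~\ref{main} contains the main result of~\cite{KKO}, because $\delta^*\ge4\delta^0$ and the members of $\T$ have $\delta^0<n/4$.

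The result of~\cite{KKO} has recently been strengthened in another direction. Let $\sigma(G)$ be the minimum of $d^+(x)+d^-(y)$ over all pairs $x\ne y$ for which $xy$ is not an edge. Chang, Cheng, Dai, Ouyang and Wang~\cite{CCDOW} proved that large oriented graphs with $\sigma(G)\ge(3n-3)/4$ are Hamiltonian. Our second theorem contains both their result and the large case of H\"aggkvist's conjecture. Let $\mu(G)$ be the minimum of $(d(u)+d(v))/2$ over all pairs of distinct non-adjacent vertices, with $\mu(G):=n-1$ for a tournament, and put $\sigma^*(G):=\sigma(G)+\mu(G)$. Then $\sigma^*\ge\delta^*$ and $\sigma^*\ge2\sigma$ (see Section~\ref{notation}).

\begin{theo}\label{ore}
There is an integer $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\sigma^*(G)\ge(3n-3)/2$ has a Hamilton cycle.
\end{theo}

When $\delta^0(G)=o(n)$, our proof of Theorem~\ref{ore} quotes the solution of Thomass\'e's path conjecture from the very recent preprint~\cite{Path}. Nothing else depends on that preprint. In particular, it is not needed for Theorem~\ref{main}, nor to recover the theorem of~\cite{CCDOW}, whose hypothesis forces linear semi-degree. We do not settle H\"aggkvist's conjecture for small $n$.

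Two difficulties arise which are absent in~\cite{KKO}. Firstly, the parts of a near-extremal graph may have very different sizes, and some may be tiny or empty. Secondly, the minimum semi-degree may be as small as $1$, so that expansion methods do not apply directly. We overcome both with the help of the Gallai--Milgram theorem. The four-part partition that we use, and the idea of estimating one degree in each of three parts, come from~\cite{H,KKO}. Balancing two expanding pieces by a few paths and then applying a theorem on robust expanders to auxiliary digraphs is a technique from~\cite{KLOS,LPY}.

Section~\ref{notation} fixes notation and Section~\ref{extremal} presents the extremal examples. Our tools are collected in Section~\ref{tools}. In Section~\ref{linear} we prove both theorems for oriented graphs of linear minimum semi-degree. The last two sections deal with the remaining case of Theorems~\ref{main} and~\ref{ore} respectively.

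\section{Notation}\label{notation}

Let $G$ be a digraph on $n$ vertices. For a set $U$ of vertices, $\ov U$ is its complement, and $d^+_U(v)$ and $d^-_U(v)$ count the out- and inneighbours of $v$ in $U$. For sets $X$ and $Y$, which may intersect, $E(X,Y)$ is the set of edges $xy$ with $x\in X$ and $y\in Y$. We put $e(X,Y):=|E(X,Y)|$ and $e(X):=e(X,X)$. The \emph{parts} of the pair $(X,Y)$ are
\[A:=Y\sm X,\qquad B:=X\cap Y,\qquad C:=X\sm Y,\qquad D:=\ov{X\cup Y}.\]
Thus $|X|+|Y|-n=|B|-|D|$. We write $\alpha(G)$ for the largest size of a set spanning no edge.

The edge $xy$ has \emph{tail} $x$ and \emph{head} $y$. A \emph{linear forest} is a set $F$ of edges forming vertex-disjoint paths. Its heads and tails are those of its edges. A \emph{path partition} is a collection of disjoint paths covering all vertices. We regard a linear forest as a path partition by adding one-vertex paths. Its initial vertices are then the non-heads and its final vertices are the non-tails.

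Now let $G$ be oriented. We put $\rho:=n-1-\mu$, so that $2\rho$ is a non-negative integer. Clearly $\sigma\ge\delta^++\delta^-$ and $\mu\ge\delta$, so $\sigma^*\ge\delta^*$. Moreover $\mu\ge\sigma$. Indeed, for non-adjacent $u,v$ we can add the inequalities for the pairs $(u,v)$ and $(v,u)$. In a tournament, a vertex $x$ of minimum outdegree and an inneighbour $y$ of $x$ satisfy $d^+(x)+d^-(y)\le n-1$. Reversing all edges preserves $\delta^*$, $\sigma$, $\mu$ and the class $\T$, and we use this symmetry freely.

We will argue by contradiction, starting from a sequence of counterexamples with $n\to\infty$. The index of the sequence is suppressed. Statements involving $o(\cdot)$ refer to such a sequence, and their conclusions are asserted for all sufficiently late terms. By passing to subsequences, we assume that each set we define is either \emph{small}, meaning that it has size $o(n)$, or \emph{large}, meaning that it has size $\Omega(n)$. We write $a\lesssim b$ for $a\le b+o(n)$, and $a\approx b$ if $a\lesssim b\lesssim a$. A term $o(s)$ is $s$ times a quantity tending to zero, so it vanishes when $s=0$.

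\section{The extremal examples}\label{extremal}

\begin{prop}\label{example}
For every $n\ge3$ there is a non-Hamiltonian tournament on $n$ vertices with $\delta^*=\lceil(3n-3)/2\rceil-1$.
\end{prop}
\begin{proof}
Partition the vertices into non-empty sets $A$ and $C$ with $|A|$ odd. Place a regular tournament on $A$ and a tournament of minimum outdegree $\lfloor(|C|-1)/2\rfloor$ on $C$, and add all edges from $A$ to $C$. Then
\[\delta^*=n-1+(|A|-1)/2+\lfloor(|C|-1)/2\rfloor.\]
This equals $(3n-4)/2$ for even $n$ and $(3n-5)/2$ for odd $n$.
\end{proof}

Since $\sigma^*\ge\delta^*$, the members of $\T$ also show that the bound in Theorem~\ref{ore} cannot be replaced by $(3n-4)/2$. Assuming strong connectivity would not allow a lower bound in Theorem~\ref{main} either. For $n=8k-1$, H\"aggkvist's construction (see \cite[Section~3]{KKO}) is strongly connected and has $\delta^0=3k-1$, so it has $\delta^*\ge(3n-5)/2$. It consists of the parts of a pair $(X,Y)$ with $e(X,Y)=0$ and $|B|=|D|+1$, and so it has no Hamilton cycle.

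We call an oriented graph $G$ \emph{admissible} if it satisfies at least one of
\begin{itemize}
\item[(H1)] $\delta^*(G)\ge(3n-4)/2$ and $G\notin\T$;
\item[(H2)] $\sigma^*(G)\ge(3n-3)/2$.
\end{itemize}
Both conditions imply $\sigma^*\ge(3n-4)/2$. Since $\sigma\le\mu=n-1-\rho$, every admissible graph satisfies
\begin{equation}\label{eq:adm}
\sigma\ge n/2+\rho-1\qquad\text{and}\qquad\rho\le n/4.
\end{equation}

\begin{prop}\label{strong}
Every admissible oriented graph is strongly connected.
\end{prop}
\begin{proof}
Suppose that the vertices can be partitioned into non-empty sets $A$ and $C$ with $e(C,A)=0$. Some $x\in C$ has $d^+(x)\le(|C|-1)/2$ and some $y\in A$ has $d^-(y)\le(|A|-1)/2$. Hence
\[\delta^*\le\sigma^*\le d^+(x)+d^-(y)+n-1\le(3n-4)/2.\]
So (H2) fails. If $\delta^*=(3n-4)/2$, then $\delta=n-1$, $\delta^+=(|C|-1)/2$ and $\delta^-=(|A|-1)/2$, which means that $G\in\T$. So (H1) fails too.
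\end{proof}

\section{Robust expanders, path partitions and other tools}\label{tools}

We begin with two averaging arguments.

\begin{prop}\label{nonadj}
In an oriented graph $G$, every vertex has at most $2\rho$ non-neighbours, and every non-empty set $U$ satisfies $|U|\le\rho+1+2e(U)/|U|$. In particular, $\alpha(G)\le\rho+1$.
\end{prop}
\begin{proof}
The numbers of non-neighbours of two non-adjacent vertices add up to at most $2\rho$. Let $q$ be the number of non-adjacent pairs in $U$, and let $q_u$ be the number of these containing $u$. Then
\[\frac{(2q)^2}{|U|}\le\sum_{u\in U}q_u^2=\sum_{uv}(q_u+q_v)\le2\rho q,\]
where the second sum is over the non-adjacent pairs in $U$. So $\binom{|U|}2-e(U)=q\le\rho|U|/2$.
\end{proof}

\begin{prop}\label{count}
Let $(X,Y)$ be a pair of vertex sets in an oriented graph, with parts $A,B,C,D$. For $y\in Y$ put $\omega(y):=d^-_A(y)+\frac32d^-_X(y)$ and $C':=C\sm N^-(y)$. If $C'\ne\emptyset$, then
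\[\sigma\le\frac{|C|-1}2+2|D|+\omega(y)+\frac{e(X,Y)}{|C'|}.\]
\end{prop}
\begin{proof}
By averaging, some $x\in C'$ satisfies
\[d^+(x)\le\frac{|C'|-1}2+|C\sm C'|+|D|+\frac{e(X,Y)}{|C'|}.\]
The first two terms add up to at most $(|C|-1)/2+d^-_X(y)/2$. Moreover, $xy$ is not an edge and $d^-(y)\le d^-_A(y)+d^-_X(y)+|D|$.
\end{proof}

A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if for every set $S$ with $\tau n<|S|<(1-\tau)n$ there are at least $|S|+\nu n$ vertices having at least $\nu n$ inneighbours in $S$. The next theorem is due to K\"uhn, Osthus and Treglown, who derived it from a lemma in~\cite{KKO}. Lo and Patel~\cite{LP} gave a proof without the Regularity Lemma.

\begin{theo}[\cite{KOT}]\label{expander}
For every $\gamma>0$ there is $\tau>0$ such that the following holds for every $0<\nu\le\tau$ and all $n\ge n_0(\gamma,\nu)$. Every robust $(\nu,\tau)$-outexpander on $n$ vertices with minimum semi-degree at least $\gamma n$ has a Hamilton cycle.
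\end{theo}

A \emph{barrier} in a digraph on $n$ vertices is a pair $(X,Y)$ of large sets with $|X|+|Y|\gtrsim n$ and $e(X,Y)=o(n^2)$. The next two lemmas will also be applied to digraphs of other orders, with $n$ replaced by that order.

\begin{lemma}\label{barrier}
A non-Hamiltonian digraph with minimum semi-degree $\Omega(n)$ has a barrier.
\end{lemma}
\begin{proof}
By Theorem~\ref{expander}, there are a constant $\tau>0$ and $\nu=o(1)$ such that the digraph is not a robust $(\nu,\tau)$-outexpander. Let $X$ be a set witnessing this, and let $Y$ consist of the vertices with fewer than $\nu n$ inneighbours in $X$. Then $|X|>\tau n$, $|Y|>n-|X|-\nu n>(\tau-\nu)n$ and $e(X,Y)\le\nu n^2$.
\end{proof}

\begin{lemma}\label{regular}
Let $G$ be an oriented graph in which all but $o(n)$ vertices have outdegree at least $n/2-o(n)$.
\begin{itemize}
\item[(i)] All but $o(n)$ vertices have indegree at least $n/4$.
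\item[(ii)] Suppose that $F$ is a linear forest with $o(n)$ edges, that every vertex of indegree less than $n/5$ is a head of $F$, and that every vertex of outdegree less than $n/5$ is a tail of $F$. Then $G$ has a Hamilton cycle.
\end{itemize}
\end{lemma}
\begin{proof}
Every set $U$ satisfies
\begin{equation}\label{eq:cut}
e(U,\ov U)\ge|U|n/2-|U|^2/2-o(n^2)=|U||\ov U|/2-o(n^2).
\end{equation}
If (i) fails, there is a large set $W$ of at most $n/4$ vertices, each of indegree less than $n/4$. But \eqref{eq:cut} gives $e(\ov W,W)\ge3|W|n/8-o(n^2)$, a contradiction.

For (ii), regard $F$ as a path partition. Let $H$ be the digraph on its paths in which $P$ sends an edge to $Q\ne P$ if the final vertex of $P$ sends an edge to the initial vertex of $Q$. Then $\delta^0(H)\ge n/5-o(n)$, and a Hamilton cycle of $H$ yields one of $G$. If there is none, then $H$ has a barrier. Discarding the $o(n)$ non-trivial paths, we obtain a barrier $(X,Y)$ of $G$. All but $o(n^2)$ pairs of vertices of $G$ are adjacent, so $X\cap Y$ is small. Hence $Y$ differs from $\ov X$ in $o(n)$ vertices, and $e(X,\ov X)=o(n^2)$. This contradicts~\eqref{eq:cut}.
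\end{proof}

We need the Gallai--Milgram theorem in a form which controls the initial vertices. This form is well known, and we recall its short proof.

\begin{theo}[\cite{GM}]\label{gm}
Let $S$ be the set of initial vertices of a path partition of a digraph $H$. Then $H$ has a path partition into at most $\alpha(H)$ paths, all starting in $S$.
\end{theo}
\begin{proof}
We show by induction on $|H|$ that if $|S|>\alpha(H)$, then the initial vertices of some path partition form a proper subset of $S$. There is an edge $uv$ inside $S$. If $u$ forms a one-vertex path, put it in front of $v$. Otherwise let $u^+$ be its successor, and apply induction to $H-u$ and $(S\sm\{u\})\cup\{u^+\}$. In the resulting partition, put $u$ in front of $u^+$ if $u^+$ is initial, and in front of $v$ if $v$ is initial but $u^+$ is not. If neither is initial, add $u$ as a one-vertex path.
\end{proof}

Call a vertex set $Y$ \emph{coverable} if it is the set of heads of a linear forest. Equivalently, $G[Y]$ has a path partition whose initial vertices have distinct inneighbours outside $Y$. The following lemma is our main tool for vertices of low degree.

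\begin{lemma}\label{minimal}
Let $Y$ be an inclusion-minimal set which is not coverable. Then every $y\in Y$ has at most $\alpha(G[Y])-1$ inneighbours outside $Y$.
\end{lemma}
\begin{proof}
Let $F$ be a linear forest whose set of heads is $Y\sm\{y\}$. Its edges inside $Y$ form a path partition of $G[Y]$. Every initial vertex other than $y$ has its predecessor in $F$ outside $Y$, and these predecessors are distinct. By Theorem~\ref{gm}, there is a path partition of $G[Y]$ into at most $\alpha(G[Y])$ paths with no new initial vertex. Since $Y$ is not coverable, $y$ is still initial, and each inneighbour of $y$ outside $Y$ is the predecessor in $F$ of one of the other initial vertices.
\end{proof}

Our last tool is Thomass\'e's path conjecture, proved in~\cite{Path}. It is used only in Section~\ref{oreproof}.

\begin{theo}[\cite{Path}]\label{thomasse}
For every positive integer $h$, every non-empty oriented graph of minimum outdegree at least $h$ contains a path with $2h$ edges.
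\end{theo}

\section{The case of linear semi-degree}\label{linear}

A Hamilton cycle uses at least $|X|+|Y|-n$ edges of $E(X,Y)$. Our first lemma provides these edges, with no assumption on the relative sizes of the parts.

We will use the following observation twice. Let $F$ be a largest linear forest in $E(X,Y)$, and let $xy\in E(X,Y)$. Then $x$ is a tail of $F$, or $y$ is a head of $F$, or one of the paths of $F$ starts at $y$ and ends at $x$. So if $d^+_Y(x),d^-_X(y)\le\Delta$ for all $x\in X$ and $y\in Y$, then
\begin{equation}\label{eq:few}
e(X,Y)\le(2\Delta+1)|F|.
\end{equation}

\begin{lemma}\label{forest}
Let $G$ be admissible, and let $X,Y$ be large sets with $|X|+|Y|=n+t$, where $0\le t=o(n)$. Then $E(X,Y)$ contains a linear forest with $t$ edges.
\end{lemma}
\begin{proof}
Suppose not. Deleting a vertex from $X$ or from $Y$ lowers $t$ by one, and we do so for as long as the assertion remains false. The sets stay large. For the final pair put $s:=t-1\ge0$, and let $A,B,C,D$ be its parts. A largest linear forest in $E(X,Y)$ has $s$ edges. By minimality, it can be chosen so that any given $x\in X$ is not a tail, or so that any given $y\in Y$ is not a head.

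The observation above now gives $d^+_Y(x),d^-_X(y)\le s+1$ for all $x\in X$ and $y\in Y$. No non-trivial path of such a forest starts in $A$, so it also gives $d^+_A(x)\le s$ for $x\in X$ and $d^-_X(y)\le s$ for $y\in A$. As $E(X,A)$ contains no matching of size $s+1$, K\"onig's theorem and \eqref{eq:few} yield
\begin{equation}\label{eq:sparse}
e(X,A)\le s^2\qquad\text{and}\qquad e(X,Y)\le(2s+3)s\le5s^2.
\end{equation}

Define $\beta$ by $\mu=n-|B|+\beta$, that is, $\beta=|B|-\rho-1$. Every path partition of $G[B]$ has at least $|B|-s$ paths. So Theorem~\ref{gm} and Proposition~\ref{nonadj} give $|B|-s\le\rho+1$, or equivalently $\beta\le s$. Proposition~\ref{nonadj} also gives $\beta\le10s^2/|B|$, so $\beta\le o(s)$ if $B$ is large.

By \eqref{eq:adm} we have $|D|<|B|\lesssim n/4$, and so $|A|+|C|\gtrsim n/2$. By symmetry we may assume that $C$ is large. Then $C\sm N^-(y)$ is large for every $y\in Y$. Apply Proposition~\ref{count}, add $\mu$, and substitute $|C|=n-|A|-|B|-|D|$ and $|B|-|D|=s+1$. For every $y\in Y$ we obtain
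\begin{equation}\label{eq:key}
\frac{3n-4}2\le\sigma^*\le\frac{3n-4}2-\frac{3s}2+\beta+\Big(\omega(y)-\frac{|A|}2\Big)+o(s).
\end{equation}

If $A\ne\emptyset$, then by \eqref{eq:sparse} and averaging some $y\in A$ satisfies
\[\omega(y)-\frac{|A|}2\le\frac{3s^2}{2|A|}-\frac12.\]
If $A$ is large, the right hand side is $o(s)-1/2$, which contradicts \eqref{eq:key} since $\beta\le s$. So $A$ is small. Then $B$ is large and $\beta\le o(s)$. If $|A|>2s$, the right hand side is at most $3s/4-1/2$, which again contradicts \eqref{eq:key}. So $|A|\le2s$. Averaging over $B$, we now find $y\in B$ with
\[\omega(y)-|A|/2\le|A|/2+o(s)\le s+o(s).\]
Thus \eqref{eq:key} forces $s=0$, and hence $A=\emptyset$ and $\sigma^*=(3n-4)/2$. In particular, (H2) fails.

It remains to rule out (H1). The set $B$ is independent and receives edges only from $D$, where $|D|=|B|-1\le\rho\le n/4$. So $\delta\le n-|B|$ and $\delta^-\le|D|$. Averaging over $\ov B$ gives
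\[\delta^+\le\frac{n-|B|}2+\frac{|D||B|}{n-|B|}\le\frac n2-\frac{|B|}{10}.\]
Since $B$ is large, $\delta^*\le3n/2-|B|/10<(3n-4)/2$, a contradiction.
\end{proof}

Next we describe the barriers of an admissible graph.

\begin{lemma}\label{structure}
Let $(X,Y)$ be a barrier in an admissible oriented graph, with parts $A,B,C,D$.
\begin{itemize}
\item[(i)] $|B|\approx|D|\approx\rho$. In particular, $|X|+|Y|\approx n$.
\item[(ii)] If $(X',Y')$ is a barrier with $Y'\subseteq Y$, then $|Y'|\approx|Y|$ and $|X'|\approx|X|$.
\item[(iii)] All but $o(n)$ vertices of $\ov X$ have at least $\gamma n$ outneighbours in $Y$, for some constant $\gamma>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\bar d^+(U)$ and $\bar d^-(U)$ for the average out- and indegree in $G$ of the vertices of $U$. If $P\subseteq X$ and $Q\subseteq Y$ are large, then all but $o(n^2)$ pairs $(x,y)\in P\times Q$ satisfy $d^+(x)+d^-(y)\ge\sigma$. So by \eqref{eq:adm},
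\begin{equation}\label{eq:avg}
\bar d^+(P)+\bar d^-(Q)\gtrsim n/2+\rho.
\end{equation}
Let $X_0:=C$ if $C$ is large and $X_0:=B$ otherwise. Let $Y_0:=A$ if $A$ is large and $Y_0:=B$ otherwise. Both sets are large. Since $G$ is oriented and $e(X,Y)=o(n^2)$, we have
\begin{equation}\label{eq:upper}
\bar d^+(X_0)\lesssim|C|/2+|D|\qquad\text{and}\qquad\bar d^-(Y_0)\lesssim|A|/2+|D|.
\end{equation}
Together with \eqref{eq:avg} this gives $2\rho+|B|\lesssim3|D|$. On the other hand, $|D|\lesssim|B|$ by the definition of a barrier, and $|B|\lesssim\rho$ by Proposition~\ref{nonadj}. This proves (i).

By (i), the two bounds in \eqref{eq:upper} are $(n-|Y|+\rho)/2$ and $(|Y|+\rho)/2$, up to $o(n)$. Taking $P=X_0$ in \eqref{eq:avg}, we see that every large $U\subseteq Y$ satisfies
\begin{equation}\label{eq:lower}
\bar d^-(U)\gtrsim(|Y|+\rho)/2\approx|A|/2+|D|.
\end{equation}
In (ii), the set $Y'_0\subseteq Y$ belonging to the second barrier is large and has $\bar d^-(Y'_0)\lesssim(|Y'|+\rho)/2$. So $|Y'|\approx|Y|$, and then $|X'|\approx|X|$ by (i).

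For (iii), suppose first that $A$ is small. Then \eqref{eq:lower} with $U=Y$ gives $e(D,Y)\ge|D||Y|-o(n^2)$. So all but $o(n)$ vertices of $\ov X=A\cup D$ have at least $|Y|/2$ outneighbours in $Y$.

Now suppose that $A$ is large. Then \eqref{eq:lower} with $U=A$ gives $e(D,A)\ge|D||A|-o(n^2)$. So all but $o(n)$ vertices of $D$ have at least $|A|/2$ outneighbours in $A$. Also, all but $o(n)$ vertices of $A$ have at least $|A|/4$ outneighbours in $A$. Otherwise, take a large set $W$ of at most $|A|/4$ exceptions and put $U:=A\sm W$. By \eqref{eq:lower},
\[e(W,U)\ge|U||A|/2-|U|^2/2-o(n^2)\ge3|W||A|/8-o(n^2),\]
a contradiction.
\end{proof}

\begin{lemma}\label{dense}
For every $\eta>0$, every sufficiently large admissible oriented graph $G$ with $\delta^0(G)\ge\eta n$ has a Hamilton cycle.
\end{lemma}
\begin{proof}
Consider a sequence of counterexamples. By Lemma~\ref{barrier}, $G$ has a barrier $(X_*,Y_*)$. By Lemma~\ref{structure}(iii) and symmetry, there is a constant $0<\gamma\le\eta/300$ such that all but $o(n)$ vertices outside $X_*$ have at least $2\gamma n$ outneighbours in $Y_*$, and all but $o(n)$ vertices outside $Y_*$ have at least $2\gamma n$ inneighbours in $X_*$. Put
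\[X:=\{x:d^+_{Y_*}(x)<2\gamma n\}\qquad\text{and}\qquad Y:=\{y:d^-_{X_*}(y)<2\gamma n\}.\]
These sets differ from $X_*$ and $Y_*$ in $o(n)$ vertices, so $(X,Y)$ is a barrier. Moreover,
\begin{itemize}
\item[(a)] $d^+_Y(x)\le3\gamma n$ for all $x\in X$, and $d^-_X(y)\le3\gamma n$ for all $y\in Y$;
\item[(b)] $d^+_Y(x)\ge\gamma n$ for all $x\in\ov X$, and $d^-_X(y)\ge\gamma n$ for all $y\in\ov Y$.
\end{itemize}
By (a), every vertex of $X$ has at least $(\eta-3\gamma)n$ outneighbours in $\ov Y$, and every vertex of $Y$ has at least $(\eta-3\gamma)n$ inneighbours in $\ov X$. Together with Lemma~\ref{structure}(i), this shows that each of $X,Y,\ov X,\ov Y$ has size at least $\eta n/2$. Let $A,B,C,D$ be the parts of $(X,Y)$, and put $t:=|B|-|D|$. Then $|t|=o(n)$.

We give each path a \emph{type}. A path starting in $Y$ has type $A$ if it ends in $\ov X$ and type $B$ if it ends in $X$. A path starting in $\ov Y$ has type $C$ if it ends in $X$ and type $D$ if it ends in $\ov X$. So the type of a one-vertex path is the part containing it.

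\nib{Claim 1.} \emph{There is a path partition $F$ with $o(n)$ edges which has the same positive number of paths of types $B$ and $D$.}

\medskip

In any path partition $F$, the number of paths of type $B$ minus the number of type $D$ equals the number of initial vertices in $Y$ minus the number of final vertices in $\ov X$. This is
\begin{equation}\label{eq:balance}
t-|F\cap E(X,Y)|+|F\cap E(\ov X,\ov Y)|.
\end{equation}
Suppose first that $B$ and $D$ are both non-empty. If $t\ge0$, Lemma~\ref{forest} gives a linear forest with $t$ edges in $E(X,Y)$, and this avoids $D$. If $t<0$, the same lemma applied to $(\ov X,\ov Y)$ gives a linear forest with $-t$ edges in $E(\ov X,\ov Y)$, and this avoids $B$. In both cases \eqref{eq:balance} vanishes and there is a one-vertex path of type $D$ or $B$.

So suppose that $B$ or $D$ is empty. By Lemma~\ref{structure}(i), both are small and $\rho=o(n)$. Thus $|A|,|C|\gtrsim\eta n/2$. As $e(C,A)=o(n^2)$, Proposition~\ref{nonadj} gives $e(A,C)\ge|A||C|-o(n^2)$. An edge from $A$ to $C$ lies in $E(\ov X,\ov Y)$ and is a path of type $B$. So it suffices to find a linear forest $F_0\subseteq E(X,Y)$ with $t<|F_0|=o(n)$. We can then add a matching of $|F_0|-t$ edges from $A$ to $C$ which avoids the vertices of $F_0$.

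If $t<0$, take $F_0=\emptyset$. Otherwise $D=\emptyset$ and $t=|B|$. Suppose that $E(X,Y)$ contains no linear forest with $t+1$ edges. By (a) and \eqref{eq:few} we have $e(X,Y)\le7\gamma nt$. Choose $y\in A$ with $\omega(y)\le(|A|-1)/2+3e(X,Y)/(2|A|)$. Both $A$ and $C\sm N^-(y)$ have size at least $\eta n/3$, so Proposition~\ref{count} gives
\[\sigma\le\frac{|A|+|C|-2}2+\frac52\cdot\frac{7\gamma nt}{\eta n/3}\le\frac{n-2}2-\frac t4.\]
By \eqref{eq:adm} this forces $t=0$. But then $V(G)=A\cup C$ and $e(C,A)=0$, contrary to Proposition~\ref{strong}. This proves Claim~1.

\nib{Claim 2.} \emph{Let $(P,Q)$ be obtained from $(\ov X,Y)$ or from $(X,\ov Y)$ by deleting $o(n)$ vertices from each set, and let $\phi:P\to Q$ be a bijection. Then $P$ has a cyclic ordering $u_1,\dots,u_m$ such that $u_i\phi(u_{i+1})$ is an edge of $G$ for every $i$ modulo $m$.}

\medskip

By symmetry we may assume that $P\subseteq\ov X$ and $Q\subseteq Y$. Let $H$ be the digraph on $P$ in which $uv$ is an edge whenever $u\ne v$ and $u\phi(v)\in E(G)$. We need a Hamilton cycle in $H$. By (a) and (b), $\delta^0(H)\ge\gamma n-o(n)$. So if there is no such cycle, Lemma~\ref{barrier} gives large sets $S\subseteq\ov X$ and $T\subseteq Y$ with $|S|+|T|\gtrsim|\ov X|$ and $e_G(S,T)=o(n^2)$. Then $(X\cup S,T)$ is a barrier of $G$. Since $S$ is large, this contradicts Lemma~\ref{structure}(ii), and Claim~2 follows.

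\medskip

Let $F$ be as in Claim~1. Let $P$ be the set of its final vertices in $\ov X$, and let $Q$ be the set of its initial vertices in $Y$. Let $\phi$ map the final vertex of each path of type $A$ to its own initial vertex, and map the final vertices of the paths of type $D$ bijectively to the initial vertices of the paths of type $B$. Add to $F$ the edges $u_i\phi(u_{i+1})$ given by Claim~2. All in- and outdegrees remain at most one.

A cycle in the resulting digraph could only pass through paths of type $A$. If it contained $u_i\phi(u_{i+1})$, it would therefore continue to $u_{i+1}$, and so it would contain all of $P$. This is impossible, as there is a path of type $D$. So we have a new path partition $F'$.

The final vertices of $F'$ are those of $F$ which lie in $X$, and its initial vertices are those of $F$ which lie in $\ov Y$. Apply Claim~2 to these two sets, with $\phi$ mapping the final vertex of each path of $F'$ to its initial vertex. The resulting edges join the paths of $F'$ into a Hamilton cycle, a contradiction.
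\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that there is a sequence of non-Hamiltonian oriented graphs $G$ satisfying (H1), with $n\to\infty$. By Lemma~\ref{dense} and symmetry, we may assume that $\delta^-=o(n)$. Put $r:=n-1-\delta$. Then (H1) gives
\begin{equation}\label{eq:r}
\delta^++\delta^-\ge(n-2)/2+r,
\end{equation}
so $\delta^+\ge n/2-o(n)$. By Lemma~\ref{regular}, the set of vertices of indegree less than $n/5$ is small and is not coverable. Let $Y$ be a minimal subset of it which is not coverable. We will show that $Y$ spans a large and almost regular oriented graph, and then use this to cover it.

Put $m:=|Y|$, $\alpha:=\alpha(G[Y])$, $k:=e(\ov Y,Y)/m$ and $\eps:=m/(n-m)=o(1)$. By Lemma~\ref{minimal}, every vertex of $Y$ has at most $\alpha-1\le r$ inneighbours outside $Y$. Together with Proposition~\ref{strong}, this gives $0<k\le\alpha-1\le r$. In particular, $r\ge1$.

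\nib{Claim 3.} \emph{We have $k\ge(1-\eps)r$, $r=o(m)$ and $m\to\infty$. Moreover, every $y\in Y$ satisfies $d^-_Y(y)\ge(m-1)/2-\eps r$.}

\begin{proof}
Averaging over $\ov Y$ and over $Y$ gives
\begin{equation}\label{eq:two}
\delta^+\le\frac{n-m-1}2+\eps k\qquad\text{and}\qquad\delta^-\le\frac{m-1}2-\frac1m\binom\alpha2+k.
\end{equation}
So \eqref{eq:r} implies $r+\binom\alpha2/m\le(1+\eps)k$. Hence $k\ge(1-\eps)r$ and $\binom\alpha2\le\eps rm$. As $\alpha-1\ge k\ge r/2$, we obtain $r^2/8\le\eps rm$. Thus $1\le r\le8\eps m$, which gives $r=o(m)$ and $m\to\infty$. Finally, \eqref{eq:r} and \eqref{eq:two} show that every $y\in Y$ satisfies
\[d^-_Y(y)\ge\delta^--r\ge(n-2)/2-\delta^+\ge(m-1)/2-\eps r.\qedhere\]
\end{proof}

Let $W$ be the set of vertices of $Y$ with fewer than $m/4$ outneighbours in $Y$, and put $w:=|W|$. Let $Z$ be the set of vertices of $Y$ with at least $r/2$ inneighbours outside $Y$.

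\nib{Claim 4.} \emph{We have $w<r/2$ and $|Y\sm Z|=o(m)$.}

\begin{proof}
By Claim~3 we may apply Lemma~\ref{regular}(i) to the reverse of $G[Y]$, and so $w=o(m)$. Counting the edges from $Y$ to $Y\sm W$ gives
\[(m-w)\Big(\frac{m-1}2-\eps r\Big)\le\binom{m-w}2+\frac{wm}4.\]
Hence $w(m/4-w/2)\le\eps rm$, and so $w\le5\eps r<r/2$. The numbers $d^-_{\ov Y}(y)$ with $y\in Y$ are at most $r$ and have mean $k\ge(1-\eps)r$. So $|Y\sm Z|\le2\eps m$.
\end{proof}

Every vertex of $Y$ has at least $m/3$ inneighbours in $Y$. So we can greedily choose distinct inneighbours $v'\in Z\sm W$ for the vertices $v\in W$. Remove the $2w=o(m)$ vertices of the edges $v'v$ from $G[Y]$. The remaining oriented graph has minimum indegree at least $m/2-o(m)$ and minimum outdegree at least $m/4-o(m)$. By Lemma~\ref{regular}(ii), applied to its reverse with $F=\emptyset$, it has a Hamilton cycle.

Open this cycle into a path starting in $Z$. Together with the edges $v'v$, we obtain a path partition of $G[Y]$ into $w+1$ paths, all starting in $Z$. Each initial vertex has more than $w$ inneighbours outside $Y$, so we can choose distinct ones greedily. Thus $Y$ is coverable. This contradiction proves Theorem~\ref{main}.\qed

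\section{Proof of Theorem~\ref{ore}}\label{oreproof}

Suppose that there is a sequence of non-Hamiltonian oriented graphs $G$ satisfying (H2), with $n\to\infty$. Thus
\begin{equation}\label{eq:H2}
\sigma\ge(n-1)/2+\rho.
\end{equation}
By Lemma~\ref{dense} and symmetry, we may assume that some vertex $v$ has indegree $o(n)$. Every vertex outside $N^-(v)\cup\{v\}$ then has outdegree at least $n/2+\rho-o(n)$. As $G$ has at most $n^2/2$ edges, $\rho=o(n)$. So every vertex has $n-o(n)$ neighbours, and Lemma~\ref{regular} applies to $G$.

Let $L^+$ and $L^-$ be the sets of vertices of outdegree and of indegree less than $n/5$, respectively. They are small and disjoint. By \eqref{eq:H2}, all edges from $L^+$ to $L^-$ are present. These facts, and the conclusion of Lemma~\ref{regular}(ii), are preserved by reversing $G$. We make no further use of $v$, so we may assume that $|L^-|\ge|L^+|$.

Suppose that $L^-$ is the set of heads of a linear forest $F$. If some $x\in L^+$ is not a tail of $F$, then $F$ has an edge $uy$ with $u\notin L^+$, and we replace it by $xy$. This creates no cycle, since $x$ is not a head. Repeating this, we make every vertex of $L^+$ a tail, and Lemma~\ref{regular}(ii) yields a Hamilton cycle. So $L^-$ is not coverable.

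Let $Y\subseteq L^-$ be a minimal set which is not coverable, and put $m:=|Y|=o(n)$. Let $D$ be the set of vertices outside $Y$ which send an edge to every vertex of $Y$. Put $C:=\ov{Y\cup D}$, $k:=|D|$ and $j:=\rho-k$. By Lemma~\ref{minimal} and Proposition~\ref{nonadj}, every $y\in Y$ has at most $\rho$ inneighbours outside $Y$. Thus $0\le d^-_C(y)\le j$. Put $w:=\lfloor j/10\rfloor$.

\nib{Claim 5.} \emph{Every $y\in Y$ satisfies $d^-_Y(y)+d^-_C(y)\ge(m-k-w)/2+j$.}

\begin{proof}
Every vertex of $Y$ has indegree at most $m+\rho$, and every vertex of $C$ fails to send an edge to some vertex of $Y$. So by \eqref{eq:H2}, the vertices of $C$ have outdegree at least $(n-1)/2-m$, and hence indegree at most $n/2+m$. The set $C':=C\sm N^-(y)$ has size $n-o(n)$, and the outdegrees of its vertices add up to at most
\[\binom{|C'|}2+d^-_C(y)\Big(\frac n2+m\Big)+k|C'|+jm.\]
So some $x\in C'$ has $d^+(x)\le(|C|-1)/2+k+o(j)$. As $xy$ is not an edge, \eqref{eq:H2} gives
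\[\frac{n-1}2+k+j\le\frac{n-m-k-1}2+2k+d^-_Y(y)+d^-_C(y)+o(j).\]
Thus $2d^-_Y(y)+2d^-_C(y)-(m-k+2j)\ge-j/10$. The left hand side is an integer, so it is at least $-w$.
\end{proof}

Put $h:=\lceil(m-k-w)/2\rceil$ and $Z:=\{y\in Y:d^-_C(y)\ge2w\}$. By Claim~5, $d^-_Y(y)\ge h$ for all $y\in Y$. If $y\in Y\sm Z$, then $w\ge1$ and $d^-_Y(y)\ge h+8w\ge h+w+2$.

\nib{Claim 6.} \emph{$G[Y]$ has a path partition into at most $k+2w$ paths, at most $k$ of which start outside $Z$.}

\begin{proof}
By Theorem~\ref{thomasse} and symmetry, a non-empty oriented graph $H$ has a path partition into at most $|H|-2\delta^-(H)$ paths.

Suppose first that $|Y\sm Z|\ge h+w$. Add to $G[Y]$ a set $R$ of $w$ new vertices, with all edges from $Y\sm Z$ to $R$ and from $R$ to $Z$. The resulting oriented graph has minimum indegree at least $h+w$. So it has a path partition into at most $m+w-2(h+w)\le k$ paths. Deleting $R$ creates at most $w$ new initial vertices, all of which lie in $Z$.

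Now suppose that $|Y\sm Z|<h+w$. Start with a path partition of $G[Y]$ into at most $m-2h\le k+w$ paths. While more than $k$ paths start outside $Z$, let $P$ be one of them and let $y$ be its initial vertex. Since $d^-_Y(y)\ge|Y\sm Z|+2$, at least two inneighbours of $y$ in $Y$ are final vertices or are followed by a vertex of $Z$.

If one of these two vertices, say $z$, is not on $P$, add the edge $zy$ and delete the edge of the partition leaving $z$, if there is one. Otherwise let $z$ be the later of the two on $P$. The successor $z'$ of the earlier one lies in $Z$ and on the subpath from $y$ to $z$. Add $zy$, delete the edge leaving $z$ if there is one, and delete the edge entering $z'$. In both cases we obtain a path partition in which $y$ is no longer initial, every new initial vertex lies in $Z$, and there is at most one more path. After at most $w$ steps we have the required partition.
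\end{proof}

Take a partition as in Claim~6. Assign distinct vertices of $D$ to as many of its initial vertices as possible, beginning with those outside $Z$. At most $2w$ initial vertices remain. They all lie in $Z$, so we can greedily assign them distinct inneighbours in $C$. Thus $Y$ is coverable. This contradiction proves Theorem~\ref{ore}.\qed

\medskip

Some lower bound on $n$ is necessary in Theorem~\ref{main}. Replacing one vertex of a directed triangle by two non-adjacent copies gives a non-Hamiltonian oriented graph outside $\T$ with $n=4$ and $\delta^*=4=(3n-4)/2$. This example does not contradict H\"aggkvist's conjecture, which remains open for the finitely many orders below $n_0$.

\end{document}
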